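\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Binding threshold: an elementary proof]
{An elementary proof of the convergence of the\\ Pauli--Fierz binding threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benguria and Vugalter proved that the binding threshold of the Pauli--Fierz
operator with a short--range potential tends to that of the Schr\"odinger
operator as the fine structure constant tends to zero. Their proof rests on
a bound for the effective mass obtained by renormalization group methods.
We give a short proof, with or without spin, that uses no renormalization
group and no induction over scales.
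\end{abstract}

\maketitle

\section{Introduction}

A particle coupled to the quantized radiation field can be bound by a
potential that is too weak to bind it in ordinary quantum mechanics. This
{\it enhanced binding} was established in the dipole approximation in
\cite{HiSp01}, for the full Pauli--Fierz operator with small fine structure
constant $\alpha$ in \cite{HaVoVu03,ChVoVu03,CaHa04}, and for all $\alpha$
in \cite{KoMa13}. See \cite{BaLiVu05} for quantitative estimates. The
physical reason is that the photon cloud makes the particle heavier. The
added mass should be small with $\alpha$, and so should its effect on binding.

Write $H=T+\lambda V$ for the Pauli--Fierz operator with a short--range
potential $V$, and $h=-\Delta+\lambda V$ for the Schr\"odinger operator.
If $\lambda_1(\alpha)$ and $\lambda_0$ are their binding thresholds, then
Benguria and Vugalter \cite{BeVu04} showed that
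$$
\lim_{\alpha\to0}\lambda_1(\alpha)=\lambda_0 .
$$
They treat three regions of the total momentum $P$ separately. For small
$|P|$ they quote the inequality $T\ge E_0+(1-o(1))|P|^2$, where
$E_0=\inf\spec T$. This upper bound on the effective mass is the deep
ingredient. It comes from Chen's renormalization group analysis \cite{Ch01};
see also \cite{ChVoVu03,BaChFrSi07,Ch08}. Fr\"ohlich and Pizzo \cite{FrPi10}
later controlled the mass by iterated perturbation theory on a sequence of
infrared scales. Absence of binding in the dipole approximation is treated
in \cite{HiSpSu11}.

Our proof has two parts. First, we replace the three regions by the Hardy
inequality $T-E_0\ge\frac1{20}(1+|x|)^{-2}$ and one localization in $x$.
The size of the constant does not matter, so a crude bound on the effective
mass is enough. Second, we prove such a bound directly. We minimize the
energy at fixed velocity instead of fixed momentum, estimate the second
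order correction to the mass by one application of a photon number bound,
and compare the minimizer with a slightly rotated copy of itself. This gives
much less information on the mass shell than \cite{Ch08,FrPi10}, but it is
all the theorem needs. Apart from textbook facts, we quote only the binding
criterion of Griesemer, Lieb and Loss \cite{GrLiLo01}. It serves for the
inequality $\lambda_1\le\lambda_0$ and plays no role in the lower bound.

Several of the tools are borrowed. The closest in method is the work of
Hasler and Siebert \cite{HaSi20}, who combine the pull--through formula with
a sum rule for the velocity to construct a ground state at $P=0$. Our
estimate (\ref{eq:psik}) is a version of their infrared bound. Futakuchi
\cite{Fu26} uses the same tools, with a comparison of shifted fibres, to
bound the effective mass from {\it below}. The shift of the annihilation
operators is that of Bloch and Nordsieck \cite{BlNo37}, as used in
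\cite{Fr73,HaSi22}. Obtaining a ground state from a photon number bound goes
back to \cite{BaFrSi99}, and the Kramers argument for the spin is taken from
\cite{LoMiSp09}. To our knowledge, the reduction in Section~\ref{s:loc} and
the way the mass is bounded in Section~\ref{s:mass} are new.

\section{Statement of the problem}

Let $g=0$ for a spinless particle and $g=1$ for spin $1/2$. The Hilbert space
is $L^2(\rz^3)\otimes\mathcal H_0$, where
$\mathcal H_0=\cz^{1+g}\otimes\mathcal F$ and $\mathcal F$ is the photon Fock
space. We consider
$$
H=T+\lambda V(x),\qquad
T=(p+\sqrt\alpha A(x))^2+g\sqrt\alpha\,\sigma\cdot B(x)+H_f ,
$$
with $\lambda\ge0$, $p=-i\nabla_x$, the Pauli matrices $\sigma$,
$B=\nabla\times A$, and
$$
A(x)=\int G(k)\left[a(k)e^{ik\cdot x}+a^*(k)e^{-ik\cdot x}\right]dk,
\qquad
G(k)=\frac{\tilde\chi(|k|)}{2\pi|k|^{1/2}}\,\varepsilon(k).
$$
The polarization index is suppressed, and $\int dk$ includes the sum over it.
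The two polarization vectors $\varepsilon(k)\in\rz^3$ are orthonormal and
perpendicular to $k$. The cutoff $\tilde\chi$ is real, differentiable, and
zero for $|k|>\Lambda$. The operators $a,a^*$ obey the canonical commutation
relations. The field energy, field momentum and photon number are
$$
H_f=\int|k|\,a^*(k)a(k)\,dk,\quad
P_f=\int k\,a^*(k)a(k)\,dk,\quad
N=\int a^*(k)a(k)\,dk .
$$
We put $E_0=\inf\spec T$.

The real potential $V$ is piecewise continuous, has a nontrivial negative
part, and satisfies
\begin{equation}
|V(x)|\le c_L(1+|x|)^{-2-\delta}
\label{eq:V}
\end{equation}
for some $c_L,\delta>0$. There is then a number $\lambda_0\in(0,\infty)$ such
that $h=-\Delta+\lambda V$ is nonnegative for $0\le\lambda\le\lambda_0$ and
has a negative eigenvalue for $\lambda>\lambda_0$. Let $\lambda_1(\alpha)$ be
the infimum of those $\lambda'\ge0$ for which $H$ has a ground state whenever
$\lambda>\lambda'$.

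The criterion of \cite[Theorem 2.1]{GrLiLo01}, for one particle and a bounded
potential vanishing at infinity, reads
\begin{equation}
\inf\spec H<E_0\quad\Longrightarrow\quad H\text{ has a ground state.}
\label{eq:GLL}
\end{equation}
It is written there for a sharp cutoff, with the remark that other rotation
invariant cutoffs may be used. It is applied to the present model in
\cite{ChVoVu03,BeVu04}.

\begin{theorem}
For $g=0$ and for $g=1$,
$$
\lim_{\alpha\to0}\lambda_1(\alpha)=\lambda_0 .
$$
More precisely, let $0<\beta<1$. If $\alpha$ is small enough, then $H$ has a
ground state for every $\lambda>\lambda_0$, and has none for
$0\le\lambda\le\beta\lambda_0$.
\end{theorem}

\section{Proof of the Theorem}

\subsection{Preliminaries}

Throughout, $\alpha$ is small and $C$ denotes constants that depend only on
$\tilde\chi$. Except in Section~\ref{s:loc}, how small $\alpha$ must be also
depends only on $\tilde\chi$. The usual estimate
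$\|a(\zeta)\phi\|\le\||k|^{-1/2}\zeta\|\,\|H_f^{1/2}\phi\|$ gives, for
$u\in\rz^3$ with $|u|\le1/4$,
\begin{equation}
A(x)^2\le C(H_f+1),\qquad
\sqrt\alpha\,\bigl(2u\cdot A(x)+g\sigma\cdot B(x)\bigr)\ge-\tfrac14H_f-C\alpha .
\label{eq:field}
\end{equation}

Conjugation by $e^{ix\cdot P_f}$ leaves functions of $x$ unchanged and turns
the total momentum $P=p+P_f$ into $-i\nabla_x$. It turns $T$ into the direct
integral over $P\in\rz^3$ of the operators
$$
T(P)=(P-P_f+\sqrt\alpha A)^2+g\sqrt\alpha\,\sigma\cdot B+H_f
$$
on $\mathcal H_0$, where $A=A(0)$ and $B=B(0)$. By the Kato--Rellich theorem,
for every $m\ge0$ the operator $T(P)+mN$ is self--adjoint on
$\Dom(P_f^2+H_f+mN)$. The vectors with finitely many photons and compactly
supported wave functions form a core $\mathcal D$. Since $(T(P)\phi,\phi)$ is
continuous in $P$ for $\phi\in\mathcal D$, we have $E_0=\inf_P\inf\spec T(P)$.
Testing $T(0)$ on the vacuum gives $E_0\le C\alpha$.

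In this representation take the trial state $e^{iP\cdot x}\varphi(x)\phi$,
with $P\in\rz^3$ fixed, $\varphi\in C_0^\infty(\rz^3)$ real,
$\phi\in\mathcal D$, and $\|\varphi\|=\|\phi\|=1$. Its energy is
$(T(P)\phi,\phi)+(h\varphi,\varphi)$. Hence, as in
\cite[Theorem 3.1]{GrLiLo01},
\begin{equation}
\inf\spec H\le E_0+\inf\spec h\le E_0 .
\label{eq:upper}
\end{equation}
By (\ref{eq:GLL}), $H$ has a ground state for every $\lambda>\lambda_0$.

The other half of the theorem will follow from the inequality
\begin{equation}
T(P)\ge E_0+\tfrac14\min\{|P|^2,1\},\qquad P\in\rz^3 ,
\label{eq:key}
\end{equation}
which is proved in Sections \ref{s:vel}--\ref{s:mass}.

\subsection{Localization estimates}\label{s:loc}

Assume (\ref{eq:key}). Split a state as $\Psi=\Psi_<+\Psi_>$ according to
$|P|\le1$ and $|P|>1$. Hardy's inequality in $\rz^3$ gives
$\|(1+|x|)^{-1}\Psi\|\le2\||P|\Psi_<\|+\|\Psi_>\|$. Squaring and using
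(\ref{eq:key}), we get
\begin{equation}
T-E_0\ge\tfrac1{20}(1+|x|)^{-2}.
\label{eq:hardy}
\end{equation}

Let $|\Psi|(x)=\|\Psi(x)\|_{\mathcal H_0}$. By (\ref{eq:field}) with $u=0$,
the bound $E_0\le C\alpha$, and the diamagnetic inequality,
$$
((T-E_0)\Psi,\Psi)\ge\|(p+\sqrt\alpha A(x))\Psi\|^2-C\alpha\|\Psi\|^2
\ge\bigl\|\nabla|\Psi|\bigr\|^2-C\alpha\|\Psi\|^2 .
$$
(The last step holds because $A(x)$ is symmetric, so that $|\Psi|\nabla|\Psi|$
is the real part of $((\nabla+i\sqrt\alpha A(x))\Psi(x),\Psi(x))$.) Now let
$0\le\lambda\le\beta\lambda_0$. Then $-\beta\Delta+\lambda V\ge0$, and therefore
$$
L:=\beta(T-E_0)+\lambda V\ge-C\alpha .
$$

Put $\eta=(1-\beta)/80$. By (\ref{eq:V}) there is $r\ge1$ such that
$\lambda_0|V(x)|\le\eta(1+|x|)^{-2}$ for $1+|x|\ge r$. Let $j_1=\cos\vartheta$
and $j_2=\sin\vartheta$, where
$$
\vartheta(x)=\min\Bigl\{\frac\pi2,\ \sqrt\eta\,\log_+\frac{1+|x|}{r}\Bigr\}.
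$$
We apply the IMS formula, using $L\ge-C\alpha$ in the first term and
$T\ge E_0$ in the second:
$$
L=j_1Lj_1+j_2Lj_2-\beta|\nabla\vartheta|^2
\ge-C\alpha j_1^2-\lambda_0|V|j_2^2-|\nabla\vartheta|^2 .
$$
The function $j_1$ has compact support and does not depend on $\alpha$. So for
small $\alpha$ each of the three terms on the right is at least
$-\eta(1+|x|)^{-2}$. Together with (\ref{eq:hardy}) this yields
$$
H-E_0=(1-\beta)(T-E_0)+L\ge\eta(1+|x|)^{-2}.
$$
Every nonzero state thus has energy strictly above $E_0$. By (\ref{eq:upper}),
$H$ has no ground state. It remains to prove (\ref{eq:key}).

\subsection{Velocity estimates}\label{s:vel}

Fix a photon mass $m>0$ and a vector $u$ with $0<|u|\le1/4$. The constants $C$
do not depend on $m$ or $u$. Set $T_m(P)=T(P)+mN$ and
$$
\mathcal E=\inf_P\inf\spec\bigl(T_m(P)-2u\cdot P\bigr),\qquad
K_P=T_m(P)-2u\cdot P-\mathcal E\ge0 .
$$
With $w_P=P-u-P_f+\sqrt\alpha A$ and
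$\omega(k)=|k|-2u\cdot k+m\ge\frac12|k|+m$, we have
\begin{equation}
T_m(P)-2u\cdot P+|u|^2=w_P^2+\int\omega\,a^*a\,dk
+\sqrt\alpha\,(2u\cdot A+g\sigma\cdot B).
\label{eq:square}
\end{equation}
By (\ref{eq:field}), $\mathcal E$ is finite. The vacuum at $P=u$ shows that
$\mathcal E+|u|^2\le C\alpha$. Hence
\begin{equation}
K_P\ge w_P^2+\tfrac14H_f+mN-C\alpha .
\label{eq:apriori}
\end{equation}

The main point is that {\it all} the operators
\begin{equation}
K_{P+q}=K_P+2q\cdot w_P+|q|^2,\qquad q\in\rz^3,
\label{eq:shift}
\end{equation}
are nonnegative. Taking $q=\pm\sqrt t\,n$, with $t>0$ and $n$ a unit vector,
gives $\pm2\sqrt t\,n\cdot w_P\le K_P+t$. This has two consequences for $\phi$
in the common form domain:
\begin{gather}
\|(K_P+t)^{-1/2}\,n\cdot w_P\,\phi\|
\le\tfrac12\bigl(\|\phi\|+t^{-1/2}\|K_P^{1/2}\phi\|\bigr),
\label{eq:sum}\\
\|K_{P+q}^{1/2}\phi\|\le\|K_P^{1/2}\phi\|+|q|\,\|\phi\| .
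\label{eq:lip}
\end{gather}
The first holds because $(K_P+t)^{-1/2}\,n\cdot w_P\,(K_P+t)^{-1/2}$ has norm
at most $1/(2\sqrt t)$. For the second, optimize over $t$ to get
$|(n\cdot w_P\phi,\phi)|\le\|K_P^{1/2}\phi\|\,\|\phi\|$, and insert this in
(\ref{eq:shift}).

By (\ref{eq:lip}), $\inf\spec K_P$ is continuous in $P$. It tends to infinity
with $|P|$, since (\ref{eq:field}), (\ref{eq:apriori}) and $|P_f|\le H_f$ give
$|P|\le C(1+\inf\spec K_P)$. So it vanishes at some point $Q$. We write
$K=K_Q$ and $w=w_Q$. One may think of $Q$ as the momentum of a dressed
particle with velocity $2u$. We shall prove that
\begin{equation}
|Q|\le2|u| .
\label{eq:Q}
\end{equation}

This implies (\ref{eq:key}). Indeed, it gives
$\mathcal E\ge E_0-2u\cdot Q\ge E_0-4|u|^2$, that is,
$$
T(P)+mN\ge E_0+2u\cdot P-4|u|^2\qquad\text{for all }P .
$$
Let $m\to0$ on the core $\mathcal D$. Then choose $u=P/4$ if $0<|P|\le1$, and
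$u=P/(4|P|)$ if $|P|>1$. The case $P=0$ of (\ref{eq:key}) is trivial.

\subsection{Photon number estimates}

We absorb the term $2\sqrt\alpha\,u\cdot A$ in (\ref{eq:square}) by completing
the square. Let
$$
f(k)=\frac{2\sqrt\alpha\,u\cdot G(k)}{\omega(k)},\qquad
b(k)=a(k)+f(k),\qquad N_b=\int b^*(k)b(k)\,dk .
$$
Then $K_P=w_P^2+\int\omega\,b^*b\,dk+g\sqrt\alpha\,\sigma\cdot B$, up to a
constant independent of $P$. As $m>0$, we have $f\in L^2$. So $N_b$ is
unitarily equivalent to $N$ and has the same form domain. The projection $\Pi$
onto $\ker N_b$ has rank $1+g$, and $1-\Pi\le N_b$.

The commutation relations give
\begin{align}
b(k)\,w&=w_{Q-k}\,b(k)+F(k),\label{eq:pullw}\\
b(k)\,K&=(K_{Q-k}+\omega(k))\,b(k)+W(k),\label{eq:pullK}
\end{align}
where $F=\sqrt\alpha\,G+fk$ satisfies $|F|\le2\sqrt\alpha\,|G|$, and
$$
W(k)=F(k)\cdot(2w_{Q-k}+k)-ig\sqrt\alpha\,\sigma\cdot(k\times G(k)).
$$
On vectors of $\Dom K$ these identities hold in each sector of fixed photon
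number, for almost every $k$.

For $s\ge0$ put $t=\omega(k)+s$ and $R_s(k)=(K_{Q-k}+t)^{-1}$, so that
$\|R_s(k)\|\le1/t$. Suppose that $\phi\in\Dom K$ and that $\xi=(K+s)\phi$ lies
in $\Dom N^{1/2}$. Testing (\ref{eq:pullK}) against the core $\mathcal D$, we
obtain the pull--through formula
\begin{equation}
b(k)\phi=R_s(k)\bigl(b(k)\xi-W(k)\phi\bigr)\qquad\text{for a.e. }k .
\label{eq:pull}
\end{equation}
Apply (\ref{eq:sum}) with $P=Q-k$, and then (\ref{eq:lip}). Since
$t^{-1/2}|k|\le\sqrt{2\Lambda}$ on the support of $G$, we find
\begin{equation}
\|R_s(k)^{1/2}W(k)\phi\|\le
C\sqrt\alpha\,|G(k)|\bigl(\|\phi\|+t^{-1/2}\|K^{1/2}\phi\|\bigr).
\label{eq:W}
\end{equation}
Let $\ell(s)=\log(1+\Lambda/s)$. From $|G|^2\le C/|k|$ and
$t\ge\frac12|k|+m+s$ we get
\begin{equation}
\int\frac{|G|^2}{t}\,dk\le C,\qquad
\int\frac{|G|^2}{t^2}\,dk\le2\int\frac{|G|^2}{|k|\,t}\,dk\le C\ell(m+s).
\label{eq:int}
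\end{equation}
Squaring (\ref{eq:pull}) and integrating over $k$ now gives the photon number
bound
\begin{equation}
\|N_b^{1/2}\phi\|^2\le2\int\|R_s(k)b(k)\xi\|^2dk
+C\alpha\|\phi\|^2+C\alpha\,\ell(m+s)\|K^{1/2}\phi\|^2 .
\label{eq:number}
\end{equation}

We first use it to show that $K$ has a ground state. Take unit vectors
$\phi_j$ in the spectral subspaces $\{K\le1/j\}$. Then $K^{1/2}\phi_j\to0$,
and $N_b^{1/2}K\phi_j\to0$ by (\ref{eq:apriori}). As $\|R_0(k)\|\le1/m$, the
bound (\ref{eq:number}) with $s=0$ gives
$\limsup_j\|(1-\Pi)\phi_j\|^2\le C\alpha<1$. Since $\Pi$ has finite rank, a
subsequence converges weakly to a nonzero vector, and this vector lies in
$\ker K$.

In fact $\dim\ker K\ge1+g$. For $g=1$ let $\Theta$ be $\sigma_2$ times complex
conjugation in the photon momentum representation. This antiunitary map
commutes with $A$, $P_f$, $H_f$ and $N$, and anticommutes with $\sigma$ and
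$B$. So it commutes with $K$. Since $\Theta^2=-1$, we have
$\Theta\psi\perp\psi$ for every $\psi$.

We conclude with a Poincar\'e inequality:
\begin{equation}
\|\phi\|^2\le2\|N_b^{1/2}\phi\|^2
\qquad\text{for }\phi\in\Dom N^{1/2},\ \phi\perp\ker K .
\label{eq:poincare}
\end{equation}
For $\psi\in\ker K$ and small $\alpha$, (\ref{eq:number}) gives
$\|N_b^{1/2}\psi\|^2\le\frac12\|\psi\|^2$. Thus $\Pi$ is injective on $\ker K$
and, by counting dimensions, maps it onto $\Ran\Pi$. Choose $\psi\in\ker K$
with $\Pi\psi=\Pi\phi$. Then
$$
\|\phi\|^2+\|\psi\|^2=\|\phi-\psi\|^2\le\|N_b^{1/2}(\phi-\psi)\|^2
\le2\|N_b^{1/2}\phi\|^2+\|\psi\|^2 ,
$$
which is (\ref{eq:poincare}).

\subsection{Effective mass estimates}\label{s:mass}

Fix a unit vector $\psi\in\ker K$. For a direction $n$, $|n|=1$, let
$\xi=n\cdot w\,\psi$. This vector is in $\Dom N^{1/2}$, because
$\psi\in\Dom(P_f^2+N)$. By (\ref{eq:sum}),
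\begin{equation}
\|(K+s)^{-1/2}\xi\|\le\tfrac12\qquad\text{for all }s>0 ,
\label{eq:half}
\end{equation}
so $\xi\perp\ker K$ and $\|K^{-1/2}\xi\|\le1/2$. This is the sum rule, which
by itself would allow an infinite mass. We claim that it improves to
\begin{equation}
\|K^{-1/2}\xi\|\le C\sqrt\alpha .
\label{eq:small}
\end{equation}

Let $\psi_k=b(k)\psi$. By (\ref{eq:pull}), $\psi_k=-R_0(k)W(k)\psi$. So
(\ref{eq:W}) yields
\begin{equation}
\|K_{Q-k}^{1/2}\psi_k\|+|k|^{1/2}\|\psi_k\|\le C\sqrt\alpha\,|G(k)| .
\label{eq:psik}
\end{equation}
By (\ref{eq:pullw}), $b(k)\xi=n\cdot w_{Q-k}\,\psi_k+n\cdot F(k)\,\psi$. Using
(\ref{eq:sum}) once more, and then (\ref{eq:psik}),
$$
\|R_s(k)b(k)\xi\|\le
\frac{\|\psi_k\|}{2\sqrt t}+\frac{\|K_{Q-k}^{1/2}\psi_k\|}{2t}+\frac{|F(k)|}{t}
\le C\sqrt\alpha\,\frac{|G(k)|}{\sqrt{|k|\,t}}\,.
$$
For $s>0$ put $\phi_s=(K+s)^{-1}\xi$. It is orthogonal to $\ker K$, and
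$\|K^{1/2}\phi_s\|\le1/2$ by (\ref{eq:half}). Hence (\ref{eq:poincare}),
(\ref{eq:number}) and (\ref{eq:int}) give
$$
\|\phi_s\|^2\le C\alpha\,\ell(s)+C\alpha\|\phi_s\|^2 .
$$
For small $\alpha$ the last term can be absorbed on the left. We also have
$\|\phi_s\|^2\le\|\xi\|^2/s^2\le C\alpha/s^2$ by (\ref{eq:apriori}). The
logarithm $\ell$ is integrable at $0$, so the spectral theorem gives
$$
\|K^{-1/2}\xi\|^2=\int_0^\infty\|\phi_s\|^2\,ds
\le C\alpha\int_0^1\ell(s)\,ds+C\alpha\int_1^\infty\frac{ds}{s^2}\le C\alpha .
$$
This proves (\ref{eq:small}).

We can now prove (\ref{eq:Q}), and may assume $Q\ne0$. A rotation
$\mathcal O$ acts on the spin, and on the one--photon states viewed as
transverse vector fields. The resulting unitary $U$ satisfies
$UT_m(P)U^*=T_m(\mathcal OP)$, and tends strongly to $1$ as the angle of
rotation about a fixed axis tends to $0$ (see, e.g., \cite{Hi07}). In
particular $\inf\spec T_m(P)$ depends only on $|P|$. The minimizer $Q$ must
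therefore point in the direction of $u$, say $u=\mu Q$ with $\mu>0$.

Rotate by a small angle about an axis perpendicular to $Q$. Set $\psi'=U\psi$
and $q=\mathcal OQ-Q\ne0$. From $|Q+q|=|Q|$ we get $-2u\cdot q=\mu|q|^2$. Hence
$K_{Q+q}=UKU^*+\mu|q|^2$, and
$$
K_{Q+q}\psi'=\mu|q|^2\psi' .
$$
By (\ref{eq:lip}), $\|K^{1/2}\psi'\|\le(1+\sqrt\mu)|q|$. Evaluating
$(K_{Q+q}\psi,\psi')$ also by means of (\ref{eq:shift}), and applying
(\ref{eq:small}) with $n=q/|q|$, we obtain
$$
|1-\mu|\,|q|^2\,|(\psi,\psi')|=2\,|(q\cdot w\,\psi,\psi')|
\le C\sqrt\alpha\,(1+\sqrt\mu)\,|q|^2 .
$$
Divide by $(1+\sqrt\mu)|q|^2$ and let the angle tend to zero, so that
$(\psi,\psi')\to1$. The result is $|1-\sqrt\mu|\le C\sqrt\alpha$. For small
$\alpha$ this gives $\mu\ge1/2$, which is (\ref{eq:Q}). Thus (\ref{eq:key})
holds, and the theorem is proved. \qed

\end{document}
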